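\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Result}[Theorem]{Result}
\newtheorem{Rem}[Theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{Notation}{Notation}
\newtheorem*{Assumptions}{Assumptions}
\newtheorem*{Consequences}{Consequences}
\newcommand{\re}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}
\title[A short proof of concentration for nodal component count]{A short proof of concentration for the nodal component count of Gaussian Laplace eigenfunctions}
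\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lakshmi Priya proved that the nodal component count concentrates exponentially for monochromatic random waves in large discs, and for random spherical harmonics and arithmetic random waves in small geodesic balls. We give a short proof of these results. It rests on the observation that the count is H\"older continuous at a typical eigenfunction. No nodal length bound is needed, and no exceptional set has to be shown to be exponentially small. The factor $\ep^{16}$ in the exponent improves to $\ep^4$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Laplace eigenfunctions and nodal sets}
The \emph{nodal components} of a smooth function $f$ on a surface are the connected components of $\{f=0\}$. Its \emph{nodal domains} are those of $\{f\neq0\}$. In the plane, if $0$ is a regular value of $f$, each compact nodal component is a Jordan curve $\gamma$. The nodal domains inside $\gamma$, joined when they are adjacent, form a finite tree rooted at the domain bordering $\gamma$. This is the \emph{tree end} of $\gamma$. We count nodal components of Gaussian solutions of $\Delta f+\lambda^2f=0$.

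\subsection{Motivation}
The component count is not a local quantity, and the three models below have slowly decaying correlations. It is nevertheless exponentially concentrated, as was shown in \cite{NS,Roz} for the whole sphere and torus, and in \cite{Priya} for balls. The proof for balls is considerably longer than its predecessors. Our aim is to show that most of its steps, and some of theirs, can be avoided.

\subsection{Prior work}

\subsubsection{Random spherical harmonics}
Let $\mathscr F_n$ be the centered Gaussian process on $\sph$ with covariance $P_n(\cos d(x,y))$, where $P_n$ is the Legendre polynomial. Let $N(\mathscr F_n)$ be its number of nodal components.

\begin{Result}[\cite{NS}]\label{resNS}
The ratio $N(\mathscr F_n)/4\pi n^2$ concentrates exponentially around a constant $c_{NS}>0$, and its mean tends to $c_{NS}$.
\end{Result}

\subsubsection{Stationary Gaussian processes}
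For a symmetric probability measure $\nu$ on $\mathbb S^1$, let $F_\nu$ be the centered Gaussian process on $\re^2$ with covariance $\int e^{i(x-y)\cdot v}d\nu(v)$. It solves $\Delta F+F=0$. We write $\nu_0$ for the uniform measure. Let $N_R$ count the nodal components contained in the disc $B(R)$, and let $N_R(\cdot,\T)$ count those with tree end $\T$.

\begin{Result}[\cite{NS2,SW}]\label{resSW}
If $\nu$ has no atoms, there are $c_{NS}(\nu)>0$ and a probability measure $\mu$ on finite rooted trees such that $N_R(F_\nu)/\pi R^2\to c_{NS}(\nu)$ and $N_R(F_\nu,\T)/\pi R^2\to c_{NS}(\nu)\mu(\T)$ in $L^1$.
\end{Result}

For measures with atoms, $c_{NS}(\nu)$ denotes the limit of $\e N_R(F_\nu)/\pi R^2$, as in \cite{KW}.

\subsubsection{Arithmetic random waves}
Let $\mathcal S$ be the set of positive integers that are sums of two squares. For $n\in\mathcal S$ put $\Lambda_n=\{\xi\in\mathbb Z^2:|\xi|^2=n\}$, and let $\nu_n$ be the uniform measure on $\Lambda_n/\sqrt n$. The arithmetic random wave on $\re^2/\mathbb Z^2$ is $\mathcal F_n(x)=F_{\nu_n}(2\pi\sqrt n\,x)$. Rozenshein \cite{Roz} proved that its total count concentrates at the rate $e^{-c\ep^{15}|\Lambda_n|}$.

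\subsection{Main results}
The next three theorems are Theorems 1.6, 1.9 and 1.10 of \cite{Priya}, with $\ep^4$ in place of $\ep^{16}$. The normalized counts are bounded, so only bounded $\ep$ matters and our statements imply the original ones. We do not revisit the lower bound in \cite[Theorem 1.8]{Priya}.

\subsubsection{Random monochromatic waves}
Let $\omega_\nu(s)$ be the largest $\nu$-measure of an arc of length at most $s$. For atomless $\nu$ this is, within a factor $2$, the modulus of continuity used in \cite{Priya}.

\begin{Theorem}\label{thmplane}
If $\nu$ has no atoms, there is $a_\nu>0$ such that for all $\ep,R>0$ and all $\T$,
\begin{align*}
\p\left(\left|\frac{N_R(F_\nu)}{\pi R^2}-c_{NS}(\nu)\right|\ge\ep\right)&\le4e^{-a_\nu\ep^4/\omega_\nu(1/R)},\\
\p\left(\left|\frac{N_R(F_\nu,\T)}{\pi R^2}-c_{NS}(\nu)\mu(\T)\right|\ge\ep\right)&\le4e^{-a_\nu\ep^4/\omega_\nu(1/R)}.
\end{align*}
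\end{Theorem}

\subsubsection{Random spherical harmonics on geodesic balls}
Let $N(\mathscr F_n,R)$ count the nodal components contained in the cap of radius $R/\sqrt{n(n+1)}$ about the north pole.

\begin{Theorem}\label{thmsph}
There is $c>0$ such that for all $n\ge1$, $0<R\le n$ and $\ep>0$,
\[
\p\left(\left|\frac{N(\mathscr F_n,R)}{4\pi n^2\sin^2(R/2n)}-c_{NS}\right|\ge\ep\right)\le4e^{-c\ep^4R}.
\]
\end{Theorem}

\subsubsection{Arithmetic random waves on geodesic balls}
For $R\le\sqrt n/2$, let $N(\mathcal F_n,R)$ count the nodal components contained in $B(R/\sqrt n)$.

\begin{Theorem}\label{thmarw}
There are $c>0$ and a density one subset $\mathcal S'\subset\mathcal S$, along which $\nu_n\Rightarrow\nu_0$, such that for all $n\in\mathcal S'$, $(\log n)^{6/5}\le R\le\sqrt n/2$ and $\ep>0$,
\[
\p\left(\left|\frac{N(\mathcal F_n,R)}{\pi R^2}-4\pi^2c_{NS}(\nu_0)\right|\ge\ep\right)\le4e^{-c\ep^4|\Lambda_n|}.
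\]
With $c_{NS}(\nu_n)$ in place of $c_{NS}(\nu_0)$, the bound holds for every $n\in\mathcal S$ and $R\le\sqrt n/2$ such that distinct points of $\Lambda_n$ are at least $\sqrt n/R$ apart.
\end{Theorem}

The range of $R$ contains that of \cite{Priya}, because $6/5<1+\frac{\log2}3$. The factor $4\pi^2$, which is suppressed there, appears because $c_{NS}(\nu)$ refers to eigenvalue $1$. Since $c_{NS}$ is weakly continuous \cite{KW}, the last assertion also gives concentration along sequences with any other limit $\nu_{n_j}\Rightarrow\nu$, for $j\ge j_0(\ep)$.

\subsection{Common proof}
As in \cite{Priya}, all three results come from one theorem on concentration around the median, our Theorem \ref{common}. It holds with $\ep^p$ in the exponent for every $p>3$. In particular it gives $\operatorname{Var}N_R(F_{\nu_0})\le R^{10/3+o(1)}$. This may be compared with the bound $O(R^{7/2})$ of \cite{BMM2}, which is for squares and holds at all levels.

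\subsection{Plan of the paper}
Section \ref{secidea} explains the argument and its sources. Sections \ref{secprelim} and \ref{seccommon} contain the whole proof of Theorem \ref{common}. Sections \ref{secplane}--\ref{sectorus} check its assumptions in the three models and locate the centering constants.

\section{Discussion and idea of the proof}\label{secidea}

\subsection{The challenge}
The proofs in \cite{NS,Roz,Priya} use the one-sided inequality $N(f+h)\ge N(f)-\ep R^2$ for small $h$. To bound the upper tail, they apply it with $f$ equal to the deviating function. It must therefore hold for all $f$ outside a set of exponentially small probability. Such $f$ must have few near-singular zeros and few long nodal components. In a ball there is no deterministic bound on the nodal length, and \cite{Priya} controls long components with a second exceptional set, defined through $105$ derivatives.

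\subsection{Idea of the proof}
We bound $|N(f+h)-N(f)|$ in terms of the size of $h$ and local properties of $f$ alone. Then $f$ can be a typical function, and Markov's inequality is enough to control it.

Call a unit square good if $h$ is small there compared with $(f,\nabla f)$. After a change of variables, $f$ and $f+h$ have the same zeros in the good squares. The two counts can then differ only through domains that meet the bad region. Those inside it are few by the Faber--Krahn inequality. The others cross its boundary, where the zeros of the new function are those of $f$. So the long components of $f+h$ never have to be estimated separately.

\subsection{Earlier ideas used here}
Combining Gaussian isoperimetry, stability of regular zeros and the Faber--Krahn inequality is due to Nazarov and Sodin \cite{NS}. The general framework, including assumption (A5) below, is from \cite{Priya}. Charging the change of a component count to unstable cubes appears in the work of Beliaev, McAuley and Muirhead \cite{BMM1}. Straightening zero sets by a flow, and enlarging a typical set to prove concentration, are standard devices. The two estimates in Lemma \ref{moments} follow the quantitative Bulinskaya argument of \cite{NS2} and the Rolle argument of \cite[Chapter 3]{AW}. The contribution here is the two-sided bound of Lemmas \ref{det} and \ref{holder}, and its use in place of the exceptional sets.

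\section{Preliminaries}\label{secprelim}

\begin{Notation}
Let $X\subseteq\re^2$ be open and convex, and let $D$ be an open set with compact closure in $X$. Write $Jf=(f,\partial_1f,\partial_2f)$. A function $f\in C^\infty(X)$ is \emph{regular} if $Jf$ never vanishes. Fix $a>0$, and let $\A$ be the class of regular functions whose relatively compact nodal domains all have area at least $a$.

A \emph{square} is a closed unit square of the lattice $\mathbb Z^2$, and $kQ$ is the square concentric with $Q$ of side $k$. Let $\mathcal Q$ be the set of squares that meet $D$. Call $Q$ \emph{inner} if $5Q\subset D$. For $Q\in\mathcal Q$, let $z_Q(f)$ be the number of zeros of $f$ on $\partial Q$ that lie in some inner square.
\end{Notation}

\subsection{Counting nodal components}
For regular $f$, let $\N(f)$ be either the number of nodal components contained in $D$, or the number of those with a given tree end $\T$. We call these components the \emph{counted loops}. The \emph{cell} of a counted loop $\gamma$ is, in the first case, the nodal domain bordering $\gamma$ from inside. In the second case it is the whole interior of $\gamma$. A cell is open and connected, it meets $D$, and its area is at least $a$ if $f\in\A$.

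Loops with the same tree end cannot be nested, since the inner one would have a smaller tree. So in both cases any two cells are separated by one of their two loops. Hence cells are disjoint, and
\begin{equation}\label{sep}
\text{a connected set that avoids the counted loops meets at most one cell.}
\end{equation}

\begin{Lemma}\label{det}
Let $f,f+h\in\A$. Call $Q\in\mathcal Q$ \emph{good} if it is inner and $2|Jh|<|Jf|$ on $3Q$, and \emph{bad} otherwise. Then
\[
|\N(f+h)-\N(f)|\le(4+9/a)\sum_{Q\ \mathrm{bad}}(1+z_Q(f)).
\]
\end{Lemma}

\begin{proof}
Let $G$ and $W$ be the unions of the good and of the bad squares. Then $D\subset G\cup W$ and $\partial G\subset W$.

\emph{Matching the zeros in $G$.} Choose a smooth $\chi$ with $0\le\chi\le1$, compactly supported in $\{x\in D:2|Jh|<|Jf|\}$ and equal to $1$ on $3Q$ for every good $Q$. For $0\le t\le1$ put
\[
f_t=f+th,\qquad V_t=-\chi\,\frac{h\,\nabla f_t}{|Jf_t|^2}.
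\]
On the support of $\chi$ we have $|Jf_t|>|Jh|\ge|h|$, so $V_t$ is smooth and $|V_t|\le1$. Its flow $T_t$ preserves $D$ and moves points by at most $1$. A trajectory starting at $x\in G$ therefore stays in $\{\chi=1\}$, and $y(t)=f_t(T_tx)$ satisfies
\[
y'=h-h\frac{|\nabla f_t|^2}{|Jf_t|^2}=\frac{hf_t}{|Jf_t|^2}\,y .
\]
This equation is linear in $y$, so $y(0)=0$ if and only if $y(1)=0$. Thus $f$ and $\tilde f=(f+h)\circ T_1$ have the same zeros in $G$. Also $\tilde f$ is regular and $\N(\tilde f)=\N(f+h)$.

\emph{Counting.} If a cell of $f$ or $\tilde f$ lies in $G$, so does its closure. The two functions have the same zeros on that closure, so it is a cell of both. Any other cell meets $W$, so it lies in $W$ or meets $\partial W$. It remains to count the cells of these two kinds, for each of the two functions.

At most $|W|/a$ cells of $f$ lie in $W$. For $\tilde f$ the number is at most $9|W|/a$, since $T_1$ maps such cells to cells of $f+h$ within distance $1$ of $W$.

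The set $\partial W$ consists of sides $e$ shared by a bad square $Q$ and a square that is either good or disjoint from $D$. In the first case each of $f,\tilde f$ has at most $z_Q(f)$ zeros on $e$. In the second case no counted loop meets $e$. By \eqref{sep}, $e$ meets at most $1+z_Q(f)$ cells of either function. Summing over the sides proves the lemma.
\end{proof}

\subsection{Isoperimetric inequality}
\begin{Result}[{\cite[Theorem 4.3.3]{Bog}}]\label{iso}
Let $F$ be a smooth centered Gaussian process on $X$, and let $U$ be the closed unit ball of its Cameron--Martin space. Let $\Phi$ be the standard normal distribution function. If $A\subset C^\infty(X)$ is Borel and $\p(F\in A)\ge\Phi(s)$, then $\p(F\in A+tU)\ge\Phi(s+t)$ for all $t\ge0$.
\end{Result}

Since $\Phi(-1)<1/4$, it follows that for $t\ge1$,
\begin{equation}\label{iso2}
\p(F\in A)\ge1/4\quad\Longrightarrow\quad\p(F\notin A+tU)\le e^{-(t-1)^2/2}\le2e^{-t^2/4}.
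\end{equation}

\section{Common proof}\label{seccommon}
Let $X$ contain the origin and carry a smooth metric $g$. Let $D$ be the open $g$-ball of radius $R$ about the origin. Let $F$ be a smooth centered Gaussian process on $X$, with Cameron--Martin space $\h$. By a \emph{solution} we mean a smooth $f$ with $\Delta_gf+f=0$ on $X$. Derivatives, discs $B(x,r)$ and integrals are Euclidean unless marked otherwise.

\begin{Assumptions}\hfill
\begin{itemize}
\item[(A0)] $D$ has compact closure in $X$, and $\partial D$ meets at most $C_0(R+1)$ squares.
\item[(A1)] $m_-^2|v|^2\le g(v,v)\le m_+^2|v|^2$ for all tangent vectors $v$.
\item[(A2)] Almost surely, $F$ is a solution.
\item[(A3)] $\e F(x)^2=1$ for all $x\in X$.
\item[(A4$'$)] For $x\in D$, the vector $JF(x)$ has a density bounded by $C_1$.
\item[(A5)] $\int_Dh^2\le R^2\psi\,\|h\|_\h^2$ for all $h\in\h$.
\item[(A6)] $|\nabla^jf(x)|^2\le C_{j,r}\int_{B(x,r)}f^2$ for every solution $f$ and $j\ge0$, whenever $\overline{B(x,r)}\subset X$.
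\end{itemize}
\end{Assumptions}

\begin{Rem}
Conditions (A1)--(A6) are those of \cite[Theorem 4.1]{Priya}, where $X$ is the square $(-n,n)^2$, except that we drop its condition (A4) on higher derivatives. Condition (A0) is not listed there, but it is used: the proof takes the ball to lie inside $X$, and its Step 4 bounds the number of discs near $\partial D$ by a multiple of $R$. Some such condition is needed, since for $R\gg n$ the ball is all of $X$ and $\psi$ can be arbitrarily small. In all three models $D$ is a Euclidean disc and (A0) is automatic. If instead $\partial D$ meets an arbitrary number $b$ of squares, our proof gives \eqref{main} below for $\ep\ge Cb/R^2$.
\end{Rem}

\begin{Theorem}\label{common}
Assume \textup{(A0)--(A6)} and let $p>3$. There is $c>0$, depending only on $p,C_0,C_1,m_\pm$ and the $C_{j,r}$, such that for both choices of $\N$ and all $\ep>0$,
\begin{equation}\label{main}
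\p\left(\left|\frac{\N(F)}{\vol_g(D)}-\operatorname{Median}\left(\frac{\N(F)}{\vol_g(D)}\right)\right|\ge\ep\right)\le4e^{-c\ep^p/\psi}.
\end{equation}
The median may be replaced by any number within $L\psi^{1/p}$ of $\e\N(F)/\vol_g(D)$. In that case $c$ also depends on $L$.
\end{Theorem}

In this section, constants implied by $\lesssim$ depend only on the quantities just listed and on the exponents in the estimate at hand.

\begin{Consequences}\hfill
\begin{itemize}
\item[(C1)] \emph{Regular solutions belong to $\A$, for some $a\gtrsim1$.} On a relatively compact nodal domain, Green's formula and (A1) give $\int|\nabla f|^2\lesssim\int f^2$. Now apply the Faber--Krahn inequality.

\item[(C2)] \emph{$F$ is almost surely regular.} Write $F=F(x)K_x+F'$, where $K_x=\e[F(x)F(\cdot)]$ and $F'$ is independent of $F(x)$. Near $x$ we have $K_x>0$. A singular zero there makes $-F(x)$ a critical value of $F'/K_x$, which has probability zero by Sard's theorem.

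\item[(C3)] \emph{We may assume $R\gtrsim1$, and then $R^{-1}\lesssim\psi^{1/p}$.} All cells lie in $B(R/m_-)$, so $\N(F)\lesssim R^2$, and $\N(F)=0$ unless $R\gtrsim1$. In that case $|\mathcal Q|\lesssim R^2\lesssim\vol_g(D)$, and $O(R)$ squares of $\mathcal Q$ are not inner. The solution $K_0$ has $K_0(0)=\|K_0\|_\h=1$. So (A5) and (A6) give $1\lesssim R^2\psi$.

\item[(C4)] \emph{For inner $Q$, every solution satisfies $\|f\|^2_{C^k(3Q)}\lesssim\int_{5Q}f^2$.} This follows from (A6). By (A3), all moments of $\|F\|_{C^k(3Q)}$ are then $O(1)$.
\end{itemize}
\end{Consequences}

\subsection*{Step 1: Two local moment bounds}
For inner $Q$ put $m_Q(f)=\min_{3Q}|Jf|$.

\begin{Lemma}\label{moments}
For inner $Q$ and $0<s<1$ we have $\e\,m_Q(F)^{-s}\lesssim1$. For $Q\in\mathcal Q$ and $l\ge1$ we have $\e\,z_Q(F)^l\lesssim1$.
\end{Lemma}

\begin{proof}
Let $m=m_Q(F)$. Take $M=C\|F\|_{C^2(3Q)}$, with $C$ so large that $m\le M$ and $JF$ is $M$-Lipschitz on $3Q$. Then $|JF|\le2m$ on a subset of $3Q$ of area at least $\frac\pi4(m/M)^2$. So for $s<\sigma<1$,
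\[
m^{-\sigma}\lesssim M^2I,\qquad\text{where } I=\int_{3Q}|JF|^{-2-\sigma}.
\]
Since $2+\sigma<3$, (A4$'$) gives $\e I\lesssim1$. H\"older's inequality and (C4) now give $\e(M^2I)^{s/\sigma}\lesssim1$.

For the second bound it suffices to treat the number $z$ of zeros on one side of an inner square $Q'$. Cut this side into $j$ equal intervals. If $z\ge kj$, one interval contains $k$ zeros, and by Rolle's theorem $|F|\le j^{-k}\|F\|_{C^k(Q')}$ on it. So either $\|F\|_{C^k(Q')}>j^{k/2}$, or $|F|\le j^{-k/2}$ at one of the $j$ midpoints. By (C4) and (A3), $\p(z\ge kj)\lesssim j^{1-k/2}$ for all $j\geq 1$. Take $k>2l+2$.
\end{proof}

\subsection*{Step 2: H\"older continuity at a typical function}
Put $q=p/(p-1)$ and
\[
\|h\|_*^2=R^{-2}\sum_{Q\text{ inner}}\max_{3Q}|Jh|^2 .
\]

\begin{Lemma}\label{holder}
There is a functional $Y$ with $\e\,Y(F)^q\lesssim1$ such that for all $f,f+h\in\A$,
\[
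|\N(f+h)-\N(f)|\le Y(f)\big(R+R^2\|h\|_*^{2/p}\big).
\]
\end{Lemma}

\begin{proof}
A bad inner square satisfies $2\max_{3Q}|Jh|\ge m_Q(f)$. So Lemma \ref{det} and H\"older's inequality bound the left side by a constant times
\[
\sum_{Q\text{ not inner}}(1+z_Q)+\sum_{Q\text{ inner}}\frac{1+z_Q}{m_Q^{2/p}}\max_{3Q}|Jh|^{2/p}\le RY_0+R^2Y_1\|h\|_*^{2/p},
\]
where $z_Q,m_Q$ are evaluated at $f$ and
\[
Y_0=\frac1R\sum_{Q\text{ not inner}}(1+z_Q),\qquad Y_1^q=\frac1{R^2}\sum_{Q\text{ inner}}\frac{(1+z_Q)^q}{m_Q^{2/(p-1)}}.
\]
Since $2/(p-1)<1$, Lemma \ref{moments}, H\"older's inequality and (C3) give $\e Y_0(F)^q+\e Y_1(F)^q\lesssim1$. Take $Y=C(Y_0+Y_1)$.
\end{proof}

\subsection*{Step 3: Concluding the concentration result}
\begin{proof}[Proof of Theorem \ref{common}]
Let $\mathsf m$ be a median of $\N(F)$. By Markov's inequality there is $y\lesssim1$ with $\p(Y(F)>y)\le1/4$. Each of the two sets
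\[
A_\pm=\{f\text{ a regular solution}:\ Y(f)\le y,\ \pm(\N(f)-\mathsf m)\le0\}
\]
then has probability at least $1/4$. Let $t\ge1$. By \eqref{iso2}, with probability at least $1-4e^{-t^2/4}$, $F$ is a regular solution and
\[
F=f_++h_+=f_-+h_-,\qquad f_\pm\in A_\pm,\quad\|h_\pm\|_\h\le t .
\]
The functions $h_\pm$ are differences of solutions, so (C4) and (A5) give $\|h_\pm\|_*^2\lesssim\psi t^2$. Apply Lemma \ref{holder} at $f_+$ and at $f_-$, and use (C3). This gives
\[
|\N(F)-\mathsf m|\le C\vol_g(D)\,(\psi t^2)^{1/p}.
\]
Choosing $t$ with $C(\psi t^2)^{1/p}=\ep/2$ proves \eqref{main}. If this $t$ is less than $1$, the bound $4e^{-t^2/4}$ exceeds $1$ and there is nothing to prove.

Integrating \eqref{main} shows that the normalized mean and median differ by $O(\psi^{1/p})$. So a new center as in the statement lies within $L'\psi^{1/p}$ of the median, where $L'=L+O(1)$. For $\ep\ge2L'\psi^{1/p}$, apply \eqref{main} with $\ep/2$. For smaller $\ep$ the claim is trivial once $c$ is small.
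\end{proof}

Lemma \ref{holder} also compares the means of two nearby processes. We use this only to locate the centering constants on the sphere and the torus.

\begin{Cor}\label{compare}
Let $R\ge1$ and let $F'$ be a random element of $\A$, coupled with $F$ so that $\e|\partial^\alpha(F'-F)(x)|^2\le\eta^2$ for $x\in D$ and $|\alpha|\le3$. Then
\[
|\e\N(F')-\e\N(F)|\lesssim R+R^2\eta^{2/p}.
\]
\end{Cor}

\begin{proof}
Sobolev's inequality gives $\e\|F'-F\|_*^2\lesssim\eta^2$. Take expectations in Lemma \ref{holder} and apply H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{thmplane}}\label{secplane}
We may assume $R\ge1$. Otherwise $\omega_\nu(1/R)\ge1/7$, and the claim is trivial because the normalized counts and their limits are bounded.

Take $X=\re^2$ with the Euclidean metric and $F=F_\nu$. Conditions (A0)--(A3) are clear, and (A6) is the interior elliptic estimate. The gradient $\nabla F(x)$ is independent of $F(x)$ and has covariance $\Sigma_\nu=\int vv^{T}d\nu(v)$. This matrix is invertible unless $\nu$ is supported on two antipodal points, which gives (A4$'$).

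\subsection{Checking (A5)}
The elements of $\h$ have the form $h(x)=\int e^{ix\cdot v}u(v)\,d\nu(v)$, with $\|h\|_\h=\|u\|_{L^2(\nu)}$. Fix an integrable $w\ge1_{B(1)}$ whose Fourier transform is supported in $B(1/4)$. For instance, take a large multiple of $|\hat\phi|^2$, where $\phi\ge0$ is a bump function supported in $B(1/8)$. Then
\[
\int_{B(R)}h^2\le\int w(x/R)h(x)^2dx\le R^2\iint|\hat w(R(v-v'))|\,|u(v)u(v')|\,d\nu(v)\,d\nu(v').
\]
For fixed $v$, only $v'$ in an arc of length at most $1/R$ contribute. Since $2|u(v)u(v')|\le|u(v)|^2+|u(v')|^2$, (A5) holds with $\psi=C\omega_\nu(1/R)$.

\subsection{Concluding concentration}
For $N_R$ in the plane, the next estimate is due to Kurlberg and Wigman \cite{KW}, who state it for squares. We also need it for tree ends and on the sphere.

\begin{Lemma}\label{mean}
Let $F$ be $F_\nu$ with $\Sigma_\nu$ invertible, or $\mathscr F_n$ viewed on the sphere of radius $\sqrt{n(n+1)}$. In the latter case let $\N$ count all components contained in $D$. There is a constant $\kappa$ such that $|\e\N(F)-\kappa\vol(D)|\le2R$ for every geodesic disc $D$ of radius $R$. On the sphere, $\kappa$ is the expected total count divided by the total area.
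\end{Lemma}

\begin{proof}
Spread a unit mass along each compact nodal component of the relevant type, in proportion to arc length. The mass of $D$ exceeds $\N(F)$ by at most the number of zeros on $\partial D$. By Rice's formula, the expected number of these zeros is
\[
\frac1\pi\int_{\partial D}\big(\e|\partial_sF|^2\big)^{1/2}ds\le2R,
\]
because $\e|\nabla F|^2=1$. The expectation of our random measure is thus locally finite. It is invariant under translations or rotations, so it is a multiple of area.
\end{proof}

Letting $R\to\infty$ identifies $\kappa$ as $c_{NS}(\nu)$ or $c_{NS}(\nu)\mu(\T)$. Since $\omega_\nu(1/R)\gtrsim1/R$, we get $|\e\N(F)/\pi R^2-\kappa|\lesssim1/R\lesssim\psi^{1/4}$. Theorem \ref{common} with $p=4$ completes the proof.\qed

\begin{Rem}\label{atoms}
The bound just proved for $N_R$ holds also when $\nu$ has atoms. The constant $a_\nu$ depends only on a lower bound for the least eigenvalue of $\Sigma_\nu$.
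\end{Rem}

\section{Proof of Theorem \ref{thmsph}}\label{secsph}
As before we may assume $R\ge1$. Let $\lambda=\sqrt{n(n+1)}$, let $o$ be the north pole, and put $F_n(x)=\mathscr F_n(\exp_o(x/\lambda))$ on $X=B(2\lambda)$. In polar coordinates the metric is $g=dr^2+\lambda^2\sin^2(r/\lambda)\,d\varphi^2$, so $D=B(R)$.

The Cartesian coefficients of $g$ are uniformly elliptic and have uniformly bounded derivatives. This gives (A1) and (A6), while (A0), (A2) and (A3) are clear. By isotropy, the value and the gradient in an orthonormal frame have covariance $\operatorname{diag}(1,\frac12,\frac12)$. This gives (A4$'$).

\subsection{Checking (A5)}
The next lemma is a case of Sogge's estimate for small balls \cite{Sogge}. We give a direct proof.

\begin{Lemma}\label{cap}
If $f$ is a spherical harmonic and $\mathcal D(r)$ is the cap of radius $r$ about $o$, then $\int_{\mathcal D(r)}|f|^2\le Cr\int_{\sph}|f|^2$ with an absolute constant $C$.
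\end{Lemma}

\begin{proof}
We may assume $r\le1/2$. On complex harmonics of degree $n\geq1$, the self-adjoint generators of rotations about the coordinate axes satisfy $L_1^2+L_2^2+L_3^2=\lambda^2$. Let $\Pi_j$ be the orthogonal projection onto the span of the eigenvectors of $L_j$ whose eigenvalue $m$ satisfies $m^2\le\frac23\lambda^2$. Then $\frac23\lambda^2(I-\Pi_j)\le L_j^2$, and adding gives $\Pi_1+\Pi_2\ge\frac12I$. Hence $f=\Pi_1u+\Pi_2u$ with $\|u\|_2\le2\|f\|_2$.

For $j=1,2$ the cap lies in the band $\{|x_j|\le r\}$. The eigenvectors of $L_j$ are $v(x_j)e^{im\varphi}$, where $v=P_n^{|m|}$ and $\varphi$ is the angle about the $j$-th axis. They are orthogonal on the band, and the area element is $dx_j\,d\varphi$. So it suffices to show that
\begin{equation}\label{leg}
v(x)^2\le24\int_{-1}^1v^2\qquad\text{for }|x|\le\tfrac12\text{ and }m^2\le\tfrac23\lambda^2 .
\end{equation}
Put $E=((1-x^2)v')^2+(\lambda^2(1-x^2)-m^2)v^2$. Legendre's equation
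\[
((1-x^2)v')'+\Big(\lambda^2-\frac{m^2}{1-x^2}\Big)v=0
\]
gives $E'=-2\lambda^2xv^2$. Also $E(1)=0$, so $E\le2\lambda^2\int_{-1}^1v^2$. In the range of \eqref{leg} we have $E\ge\lambda^2v^2/12$, which proves it.
\end{proof}

The space $\h$ consists of the harmonics of degree $n$, with $\|h\|_\h^2=\frac{2n+1}{4\pi}\int_{\sph}h^2$. By the lemma,
\[
\int_Dh^2\,dx\lesssim\lambda^2\cdot\frac R\lambda\int_{\sph}h^2\lesssim R\|h\|_\h^2 .
\]
So (A5) holds with $\psi=C/R$.

\subsection{Concluding concentration}
Let $\kappa_n=\e N(\mathscr F_n)/4\pi\lambda^2$ be the constant of Lemma \ref{mean}. It is bounded, by that lemma and (C3). To center at $c_{NS}$ uniformly in $n$ and $\ep$, we need a rate of convergence.

\begin{Lemma}\label{rate}
We have $|\kappa_n-c_{NS}(\nu_0)|\lesssim n^{-1/4}$. In particular $c_{NS}=c_{NS}(\nu_0)$.
\end{Lemma}

\begin{proof}
We may take $n$ large. Let $\rho=n^{1/4}$ and $v_\phi=(\cos\phi,\sin\phi)$, and put
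\[
k(x,\phi)=e^{ix\cdot v_\phi},\qquad k_n(x,\phi)=\Big(\cos\frac{|x|}\lambda+i\,\frac{x\cdot v_\phi}{|x|}\sin\frac{|x|}\lambda\Big)^n .
\]
Write $\hat k(x,m)=\frac1{2\pi}\int_0^{2\pi}k(x,\phi)e^{im\phi}d\phi$, and likewise $\hat k_n$, which vanishes for $|m|>n$. For $|m|\le n$ set
\[
\beta_m=\frac{n!}{\sqrt{(n+m)!\,(n-m)!}},\qquad Z_m(x)=\frac{\hat k_n(x,m)}{\beta_m}.
\]
By Laplace's integral for $P_n^m$ \cite[\S15.61]{WW}, $Z_m(\lambda\theta v_\varphi)$ equals $\big(\frac{(n-|m|)!}{(n+|m|)!}\big)^{1/2}P_n^{|m|}(\cos\theta)e^{im\varphi}$ up to a constant of modulus one. Let $\zeta_m$ be independent complex variables whose real and imaginary parts are independent standard Gaussians. By the addition theorem \cite[\S15.7]{WW} and Parseval's identity, we may realize
\[
F_n=\operatorname{Re}\sum_m\zeta_mZ_m,\qquad F_{\nu_0}=\operatorname{Re}\sum_m\zeta_m\hat k(\cdot,m).
\]
We compare both with $H=\operatorname{Re}\sum_m\zeta_m\hat k_n(\cdot,m)$, for $|x|\le\rho$ and $|\alpha|\le3$.

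First, $\beta_m^2=\prod_{j=1}^{|m|}\big(1-\frac{|m|}{n+j}\big)$, so $0\le1-\beta_m\le m^2/n$. With $\partial_\varphi=x_1\partial_2-x_2\partial_1$, this gives
\[
\e|\partial^\alpha(F_n-H)|^2\le n^{-2}\sum_mm^4|\partial^\alpha Z_m|^2=n^{-2}\,\e|\partial^\alpha\partial_\varphi^2F_n|^2\lesssim\rho^4/n^2,
\]
because the derivatives of $F_n$ have bounded variance by (A3) and (A6).

Second, $k_n=\exp(n\ell(x/\lambda,\phi))$, where $\ell(y,\phi)=iy\cdot v_\phi+O(|y|^2)$ is smooth near $y=0$. Since $n/\lambda=1+O(1/n)$, the function $\log(k_n/k)$ and its $x$-derivatives up to order three are $O(\rho^2/n)$. By Parseval's identity, $\e|\partial^\alpha(H-F_{\nu_0})|^2\lesssim\rho^4/n^2$.

Now apply Corollary \ref{compare} on $X=B(2\rho)$ and $D=B(\rho)$, with $F=F_{\nu_0}$, $F'=F_n$, $p=4$ and $\eta=Cn^{-1/2}$. Both processes lie in $\A$ for a fixed $a$, by (C1) and (C2). Lemma \ref{mean} and $\vol_g(B(\rho))=\pi\rho^2(1+O(\rho^2/n^2))$ then give $|\kappa_n-c_{NS}(\nu_0)|\lesssim\rho^{-1}+n^{-1/4}$. The last assertion follows from Result \ref{resNS}.
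\end{proof}

Since $R\le n$, Lemmas \ref{mean} and \ref{rate} give $|\e\N(F_n)/\vol_g(D)-c_{NS}|\lesssim R^{-1/4}\lesssim\psi^{1/4}$. Moreover $\vol_g(D)=4\pi\lambda^2\sin^2(R/2\lambda)$ differs from $4\pi n^2\sin^2(R/2n)$ by a factor $1+O(1/n)$. This rescales $\ep$ by a bounded factor and moves the center by $O(1/n)$. Theorem \ref{common} with $p=4$ completes the proof.\qed

\section{Proof of Theorem \ref{thmarw}}\label{sectorus}
We have $N(\mathcal F_n,R)=N_{2\pi R}(F_{\nu_n})$. The measure $\nu_n$ is invariant under rotation by $\pi/2$, so $\Sigma_{\nu_n}=\frac12I$. If the points of $\Lambda_n$ are $\sqrt n/R$ apart, then $\omega_{\nu_n}(1/2\pi R)=1/|\Lambda_n|$. The last assertion of the theorem therefore follows from Remark \ref{atoms}.

For the first assertion we use known facts about lattice points. Let $\delta_n$ be the supremum of $|\nu_n(I)-\nu_0(I)|$ over arcs $I$.

\begin{Result}\label{arith}
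Each of the following holds along a density one subset of $\mathcal S$.
\begin{enumerate}
\item Distinct points of $\Lambda_n$ are at least $\sqrt n/(\log n)^{6/5}$ apart \cite[Theorem 1.4 and the discussion after it]{GW}.
\item $|\Lambda_n|=(\log n)^{\frac12\log2+o(1)}$ \cite[proof of Corollary 2.3]{GW}.
\item $\delta_n\le(\log n)^{-\tau}$, for any fixed $\tau<\frac12\log\frac\pi2$ \cite{EH}.
\end{enumerate}
\end{Result}

Since $\log(\pi/2)/\log2>13/20$, there is a density one set $\mathcal S'$ on which (1) holds, $\delta_n\to0$ and $\delta_n\le|\Lambda_n|^{-13/20}$. It suffices to prove that
\begin{equation}\label{last}
|c_{NS}(\nu_n)-c_{NS}(\nu_0)|\lesssim|\Lambda_n|^{-1/4}\qquad(n\in\mathcal S'),
\end{equation}
because Theorem \ref{common} allows the center to move by this amount.

We couple the processes by transporting their spectral measures, as in \cite{BM}. Let $\theta_n:(0,1)\to[0,\pi)$ be the quantile function of $2\nu_n|_{[0,\pi)}$, and let $\theta_0(s)=\pi s$. Then $|\theta_n-\theta_0|\le2\pi\delta_n$. With $W$ a complex Brownian motion whose two coordinates are standard, realize
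\[
F_{\nu_j}(x)=\operatorname{Re}\int_0^1e^{ix\cdot v_{\theta_j(s)}}\,dW(s),\qquad j\in\{0,n\}.
\]
For $\rho\ge1$, Corollary \ref{compare} applies on $D=B(\rho)$ with $\eta=C\rho\delta_n$. Taking $p=16/5$ and using Lemma \ref{mean}, we get
\[
|c_{NS}(\nu_n)-c_{NS}(\nu_0)|\lesssim\rho^{-1}+(\rho\delta_n)^{5/8}.
\]
For $\rho=\delta_n^{-5/13}$ the right side is $2\delta_n^{5/13}\le2|\Lambda_n|^{-1/4}$. This proves \eqref{last}.\qed

\end{document}
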